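\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cR}{\mathcal{R}}

\newtheorem*{HalinThm}{Halin's grid theorem}
\newtheorem*{RamseyThm}{Ramsey's theorem for triples}
\newtheorem{mainresult}{Theorem}

\title{Halin's grid theorem with prescribed rays via Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurkofka, Melcher and Pitz proved that the vertical rays in Halin's grid theorem can be taken from any given infinite collection of disjoint equivalent rays. We give a simpler proof of their result, based on a single application of Ramsey's theorem to a sequence of finite rooted trees.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Two rays in a graph $G$ are \emph{equivalent} if $G$ contains infinitely many disjoint paths joining them. The equivalence classes are the \emph{ends} of $G$, and an end is \emph{thick} if it contains infinitely many disjoint rays. The \emph{hexagonal half-grid}, shown in Figure~\ref{fig:grid}, consists of the \emph{vertical rays} $(i,0)(i,1)(i,2)\ldots$ for $i\geq 1$, together with a \emph{rung} $e_{i,h}$ joining $(i,h)$ to $(i+1,h)$ for all $i,h\geq 1$ of equal parity. For all other terms we follow~\cite{Diestel}.

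\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.3,yscale=.7]
  \foreach \i in {1,...,6}{
    \draw[->] (\i,0) -- (\i,4.9);
    \node at (\i,-.5) {\footnotesize $R_{\i}$};
    \foreach \h in {0,...,4}{
      \node[circle,fill,inner sep=1pt] at (\i,\h) {};
    }
  }
  \foreach \i/\h/\k in {1/1/6,1/3/54,2/2/36,2/4/324,3/1/24,3/3/216,4/2/144,4/4/1296,5/1/96,5/3/864}{
    \draw (\i,\h) -- node[above] {\footnotesize $\k$} ({\i+1},\h);
  }
  \draw (6,2) -- (6.4,2);
  \draw (6,4) -- (6.4,4);
  \node at (6.9,2.5) {$\dots$};
\end{tikzpicture}
\caption{The hexagonal half-grid. Each rung $e_{i,h}$ is labelled with the index $2^i3^h$ of the layer in which the proof will find it.}
\label{fig:grid}
\end{figure}

\noindent This graph has a single end, and that end is thick. Halin~\cite{H65} showed that it can be found in every thick end:

\begin{HalinThm}
If $\omega$ is a thick end of a graph $G$, then $G$ contains a subdivided hexagonal half-grid with all its rays in $\omega$.
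\end{HalinThm}

Further proofs are due to Diestel~\cite{D04} and Chern~\cite{Chern}, and there are analogues for digraphs by Hamann and Heuer~\cite{HH} and by Reich~\cite{Reich}. Kurkofka, Melcher and Pitz~\cite{KMP} discovered that one may specify in advance the collection from which the vertical rays are drawn. The purpose of this note is to give a simpler proof of their result:

\begin{mainresult}[\cite{KMP}]\label{mainresult}
Let $\cR$ be an infinite set of pairwise disjoint rays from one end of a graph~$G$. Then $G$ contains a subdivided hexagonal half-grid each of whose vertical rays is an element of~$\cR$.
\end{mainresult}

The proof in~\cite{KMP} uses an auxiliary ray to define two multigraphs on each infinite subcollection of~$\cR$. It then builds the grid in one of three ways: from a ray in such a multigraph, from an infinite star, or by a recursion that selects vertical rays and rungs while repeatedly shrinking the collection. Chern's argument, which is stated for Halin's original theorem, also tracks a changing auxiliary graph and has three outcomes. Our proof thins out the rays at one stroke and has a single construction of the grid, in which the rungs are placed by a formula. Its only external ingredient is the following classical fact~\cite[Theorem~A]{Ramsey}:

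\begin{RamseyThm}
If the $3$-element subsets of an infinite set are coloured with finitely many colours, then there is an infinite subset all of whose $3$-element subsets have the same colour.
\end{RamseyThm}

Some of the ideas we use are known. Assembling the grid from paths between consecutive rays goes back to Halin~\cite{H65}. Treating rays as single vertices, and letting rungs run along discarded rays, are both features of~\cite{KMP}; see also~\cite{Reich}. For uncountable collections of rays, Pitz and Tietgen~\cite[Proposition~4.8]{PT} use an antichain in a normal partition tree to find paths that avoid all other selected rays. Our contribution is to compare the rays in a sequence of finite rooted trees and to make these comparisons uniform by Ramsey's theorem.

\section{The proof}

\noindent We first choose, in the order $H_1,R_1,H_2,R_2,\ldots$, disjoint finite connected subgraphs $H_k$ of $G$, which we call \emph{layers}, and distinct rays $R_k\in\cR$ such that:
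\begin{enumerate}
  \item\label{meet} The intersection $H_k\cap R_i$ is empty for $k\leq i$, and is a path (possibly a single vertex) for $k>i$.
  \item\label{order} The ray $R_i$ passes through $H_{i+1},H_{i+2},\ldots$ in this order.
\end{enumerate}
Let $H_1$ be a single vertex. Once $H_k$ has been chosen, let $R_k$ be any ray in $\cR$ that avoids the finite graph $H_1\cup\dots\cup H_k$. To choose $H_k$ for $k>1$, let $X$ consist of the vertices of the earlier layers and all vertices that precede one of these on a ray $R_i$ with $i<k$. As $X$ is finite and the rays are equivalent, the tails $R_i-X$ with $i<k$ lie in one component of $G-X$, so some finite connected subgraph of $G-X$ meets them all. Obtain $H_k$ by adding, for each $i<k$, the segment of $R_i$ between its first and last vertex in this subgraph. Then $H_k$ still avoids $X$, and (\ref{meet}) and~(\ref{order}) hold.

\medskip

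In each layer $H_k$, contract every path $H_k\cap R_i$ with $i<k$ to a vertex $v_i^k$, and choose a rooted spanning tree $T_k$ of the resulting graph. We give $T_k$ its tree-order, in which $u\leq v$ if $u$ lies on the path from the root to~$v$. Colour each triple $i<j<k$ according to whether
\[
  v_i^k<v_j^k,\qquad v_i^k>v_j^k,\qquad\text{or}\qquad v_i^k\text{ and }v_j^k\text{ are incomparable in }T_k.
\]
By Ramsey's theorem, some infinite set of indices is monochromatic. Keep only the rays, layers and trees with these indices, and renumber the indices as $1,2,\ldots$ in increasing order. This preserves (\ref{meet}) and~(\ref{order}). The trees we keep are not altered, and $v_i^k$ now denotes the vertex of $T_k$ that represents the renumbered ray~$R_i$. For every $k$, the sequence $v_1^k,\ldots,v_{k-1}^k$ is now increasing, decreasing, or an antichain. We deduce:
\begin{enumerate}[resume]
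  \item\label{link} For all $k>i+1$, the layer $H_k$ contains a path from $R_i$ to $R_{i+1}$ that meets $\bigcup_j R_j$ only in its endvertices.
\end{enumerate}
Consider the path $Q$ in $T_k$ from $v_i^k$ to $v_{i+1}^k$. It contains no other~$v_j^k$. If the sequence is monotone, this is because every vertex of $Q$ lies between its two endvertices in the tree-order. If the sequence is an antichain, it is because every vertex of $Q$ is comparable with one of its endvertices. Undoing all contractions therefore turns $Q$ into a connected subgraph of $H_k$ that meets $R_i$ and $R_{i+1}$ but no other $R_j$ with $j<k$. By~(\ref{meet}), it also avoids every $R_j$ with $j\geq k$. A shortest path from $R_i$ to $R_{i+1}$ in this subgraph proves~(\ref{link}).

\medskip

Take $R_1,R_2,\ldots$ as the vertical rays, and represent each rung $e_{i,h}$ by a path from $R_i$ to $R_{i+1}$ given by~(\ref{link}) for
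\[
  k=2^i3^h.
\]
These paths lie in distinct layers, so they are disjoint. If two rungs $e_{i,h}$ and $e_{j,\ell}$ meet the same vertical ray, then $|i-j|\leq 1$ and their heights differ, say $h<\ell$. Hence $2^i3^h<2^j3^\ell$, so by~(\ref{order}) their paths attach to that ray in the correct order. Finally, since $k=2^i3^h$ is even and exceeds $i+2$, the preceding layer $H_{k-1}$ is unused and meets both $R_i$ and~$R_{i+1}$. Thus every ray has a spare vertex before its first point of attachment and between any two, which accounts for the grid vertices that lie on no rung. The rays and paths together form the subdivision required in Theorem~\ref{mainresult}.\hfill\qed

\bigskip

\noindent The cliques of rays from the closing remark of~\cite{KMP} appear here when Ramsey's theorem returns the colour `incomparable'. In that case, the proof of~(\ref{link}) applies to any two rays $R_i,R_j$ with $i<j<k$. Taking one path from $R_i$ to $R_j$ in each layer with an index of the form $2^i3^j5^n$, we obtain infinitely many paths between every two of our rays. All these paths are disjoint, and they meet the chosen rays only in their endvertices.

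\end{document}
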